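\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{A Short Proof of Solvability for Mean Field Games with Convex Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Carmona, Delarue and Lachapelle asserts that the forward-backward system of a mean field game with affine dynamics and convex costs of quadratic growth is solvable under a weak mean-reverting condition. The known proof treats costs with bounded state derivatives first, and reaches the general case by approximation. We give a direct proof. It rests on the fact that the optimal state stays close to the optimal path of the problem without noise, pathwise and uniformly in the flow of measures. The argument works under a weaker sign condition, which also covers the linear-quadratic games solved separately by the same authors.
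\end{abstract}

\section{Introduction}
\label{se:introduction}

An equilibrium of a Mean Field Game (MFG for short), in the sense of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, is a flow of probability measures which is reproduced by the state of a player responding optimally to it. When the costs grow quadratically, the response can be as large as the flow, or larger. There is then no obvious invariant set to which a fixed point theorem could be applied, and equilibriums may indeed fail to exist. Carmona, Delarue and Lachapelle \cite[Theorem 6.2]{CDL} identified a sign condition under which they do exist, for affine dynamics, convex costs and any time horizon. This is their general existence theorem for mean field games, and it is the subject of the present paper. We do not discuss their results on the control of McKean--Vlasov dynamics or on general systems with bounded coefficients.

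The proof is sketched in \cite{CDL}. The only complete one we know of is due to Carmona and Delarue \cite{CD}; see also \cite[Chapter 4]{Book}. For a frozen flow, they solve the Forward-Backward Stochastic Differential Equation (FBSDE) of the Pontryagin principle by patching short-time solutions together with the help of its value function. Schauder's theorem then gives an equilibrium when the costs have bounded derivatives in the state. General costs are approximated by such costs through truncated Legendre transforms, in a way which has to preserve the assumptions. The approximate equilibriums are bounded by two comparisons of costs, and a second compactness argument, for the laws and the value functions, produces a solution in the limit. A related existence result for convex data, under different continuity and growth assumptions in the measure, is given in \cite{MM}.

Our proof involves no approximation of the coefficients, no value function and no solvability theory for coupled FBSDEs. We compare the optimal state with the optimal path of the same problem without noise. Their distance is dominated by one square integrable random variable, the same for every flow. This single estimate provides the compactness required by Schauder's theorem, and it reduces the a priori bound to an integration by parts along a deterministic path. As a by-product, the sign condition can be weakened and, in dimension one, the drift may be unbounded in the measure. The existence part of the linear-quadratic result \cite[Theorem 3.1]{CDL}, which is not covered by the general theorems of \cite{CDL,CD}, becomes a special case.

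Several ingredients are borrowed. The plan of controlling the fluctuations first, by means of a deterministic control, and of using the sign condition afterwards, is that of \cite{CDL,CD}. Our comparison estimate is a relative of the Lipschitz bound on the value function in \cite{CD}, and the exponential weight used below comes from \cite[Section 3]{CDL}. Pairing the forward and backward components to exploit monotonicity is classical \cite{HuPeng,PengWu}. We solve the frozen problem by Zarantonello's contraction argument \cite{Z}; see \cite{BHTY,CZ,Meynard} for Hilbert space methods of this kind in games with monotone interactions. The fixed point step is Schaefer's device \cite{Schaefer}, which is applied in \cite{MO} to a discretized Pontryagin system under displacement monotonicity. No monotonicity in the measure is assumed here.

Section \ref{se:game} sets up the problem. In Section \ref{se:LQ} we look at linear-quadratic games, where the computation behind the a priori bound is most easily seen. The general theorem is stated and proven in Section \ref{se:general}, independently of Section \ref{se:LQ}.

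\section{The Mean Field Game and its Adjoint Equations}
\label{se:game}

Fix $T>0$, a Wiener process $W$ of dimension $d'$, an independent square integrable random variable $\xi$ in $\RR^d$, and a $d\times d'$ matrix $\sigma$. The filtration is the augmented one generated by $\xi$ and $W$, and $\EE_t$ is the conditional expectation at time $t$. We denote by $\HH^k$ the Hilbert space of progressively measurable $\RR^k$-valued processes with $\|\alpha\|^2=\EE\int_0^T|\alpha_t|^2dt<\infty$. The space $\cP_2$ of probability measures on $\RR^d$ with a finite second moment carries the quadratic Wasserstein distance $\cW$, and $M(\mu)=\cW(\mu,\delta_0)$. A \emph{flow} is a continuous map from $[0,T]$ to $\cP_2$. Flows are compared in the uniform distance. The law of a random variable $X$ is written $\cL(X)$, and $\dagger$ denotes transposition.

The drift has the form
$$
b(t,x,\alpha,\mu)=b_0(t,\mu)+b_1(t)x+b_2(t)\alpha,\qquad x\in\RR^d,\ \alpha\in\RR^k.
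$$
The running and terminal costs are $f(t,x,\alpha,\mu)$ and $g(x,\mu)$. All the coefficients are Borel measurable. We often group the state and the control into one variable $z=(x,\alpha)$, and $\nabla f=(\partial_xf,\partial_\alpha f)$ is the gradient in $z$. The precise assumptions are listed in Theorem \ref{th:main}.

\subsection{The Matching Problem}

A flow $\mu$ and a control $\alpha\in\HH^k$ determine a state $X$ and adjoint processes $(Y,Z)$ by
\begin{equation}
\label{fo:system}
\begin{cases}
dX_t=b(t,X_t,\alpha_t,\mu_t)dt+\sigma dW_t, & X_0=\xi,\\
dY_t=-\bigl[b_1(t)^\dagger Y_t+\partial_xf(t,X_t,\alpha_t,\mu_t)\bigr]dt+Z_tdW_t,\quad & Y_T=\partial_xg(X_T,\mu_T).
\end{cases}
\end{equation}
These are two linear equations, to be solved one after the other. If $\Gamma$ is the bounded resolvent defined by $\partial_s\Gamma_{t,s}=b_1(s)\Gamma_{t,s}$ and $\Gamma_{t,t}=I$, then
\begin{equation}
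\label{fo:Y}
Y_t=\EE_t\biggl[\Gamma_{t,T}^\dagger\,\partial_xg(X_T,\mu_T)+\int_t^T\Gamma_{t,s}^\dagger\,\partial_xf(s,X_s,\alpha_s,\mu_s)ds\biggr],
\end{equation}
and $Z$ is given by the martingale representation theorem. Since the gradients of the costs will have linear growth, $\EE[\sup_t(|X_t|^2+|Y_t|^2)+\int_0^T|Z_t|^2dt]<\infty$.

The Hamiltonian $b\cdot y+f$ will be strongly convex in $\alpha$. Hence $\alpha_t$ is its minimizer at $(t,X_t,Y_t,\mu_t)$ if and only if the quantity
$$
D^\mu(\alpha)_t=b_2(t)^\dagger Y_t+\partial_\alpha f(t,X_t,\alpha_t,\mu_t)
$$
vanishes. Solving the \emph{MFG adjoint equations}, that is the McKean--Vlasov FBSDE of \cite[Theorem 6.2]{CDL}, therefore means finding $\mu$ and $\alpha$ for which the solution of \eqref{fo:system} satisfies
\begin{equation}
\label{fo:mfg}
D^\mu(\alpha)=0\ \text{ in }\HH^k,\qquad \mu_t=\cL(X_t)\ \text{ for all }t\in[0,T].
\end{equation}

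\subsection{A Duality Identity}

Given $\mu$ and $\alpha$, we abbreviate
$$
G=\partial_xg(X_T,\mu_T),\qquad F_s=\nabla f(s,X_s,\alpha_s,\mu_s).
$$
Let $t\in[0,T]$, $\beta\in\HH^k$ and $\gamma\in\HH^d$, and let $N$ solve $\dot N=b_1N+b_2\beta+\gamma$ on $[t,T]$ with $N_t=0$. In the differential of $N_s\cdot Y_s$ the terms in $b_1$ cancel. The stochastic integral is a martingale, because $\sup_s|N_s|$ and $Z$ are square integrable. We obtain
\begin{equation}
\label{fo:duality}
\EE_t\biggl[N_T\cdot G+\int_t^T(N_s,\beta_s)\cdot F_s\,ds\biggr]
=\EE_t\int_t^T\bigl[\beta_s\cdot D^\mu(\alpha)_s+\gamma_s\cdot Y_s\bigr]ds.
\end{equation}

\section{The Linear Quadratic Case}
\label{se:LQ}

Let $d=k=1$, write $\bar\mu$ for the mean of $\mu$, and take
$$
b_0(t,\mu)=\kappa_t\bar\mu+c_t,\qquad
f=\tfrac12n_t\alpha^2+\tfrac12(m_tx+\bar m_t\bar\mu)^2,\qquad
g=\tfrac12(qx+\bar q\bar\mu)^2,
$$
where all the functions of time are bounded and $\inf_tn_t>0$. The next statement is \cite[Theorem 3.1]{CDL}; see also \cite{BSYY}.

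\begin{proposition}
\label{pr:LQ}
If $q(q+\bar q)\ge0$ and $m_t(m_t+\bar m_t)\ge0$ for all $t$, then the MFG adjoint equations have exactly one solution.
\end{proposition}

\begin{proof}
Existence is a special case of Theorem \ref{th:main} below. Given two solutions, let $x_t$ and $y_t$ be the differences of the means of their forward and backward components. Then
$$
\dot x=(b_1+\kappa)x-\frac{b_2^2}{n}y,\qquad \dot y=-b_1y-m(m+\bar m)x,\qquad x_0=0,\quad y_T=q(q+\bar q)x_T.
$$
Set $e_t=\exp(-\int_0^t\kappa_sds)$. Integrating the derivative of $e_tx_ty_t$ gives
\begin{equation}
\label{fo:LQenergy}
e_Tq(q+\bar q)x_T^2+\int_0^Te_t\Bigl[m_t(m_t+\bar m_t)x_t^2+\frac{b_2(t)^2}{n_t}y_t^2\Bigr]dt=0.
\end{equation}
Hence $b_2y=0$ almost everywhere, and $x\equiv0$. The two solutions thus solve the same frozen problem, and they coincide by Lemma \ref{le:frozen}.
\end{proof}

\subsubsection*{A Two-Dimensional Example}

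The weight $e_t$ has no counterpart when $\kappa_t$ is a matrix. Numerical examples of linear-quadratic games without an equilibrium are given in \cite{BSYY}, and here is an explicit one. Take $d=k=2$, $T=2$, $f=|\alpha|^2/2$ and $g=|x|^2/2$. Let $b=\alpha$ for $t\le1$ and $b=\pi J\bar\mu$ for $t>1$, where $J$ is the rotation by a right angle. For any solution, $Y$ is a martingale with mean $y=\EE X_T$, and $\EE X_1=\EE\xi-y$. Between times $1$ and $T$ the mean makes a half turn, so that $y=y-\EE\xi$. There is no solution unless $\EE\xi=0$. This is why we keep $b_0$ bounded when $d\ge2$.

\section{General Solvability Result}
\label{se:general}

\subsection{Statement and Discussion of the Assumptions}

\begin{theorem}
\label{th:main}
Suppose that the following hold for some constants $L,\lambda>0$ and all values of the variables.
\begin{enumerate}\itemsep=0pt
\item[(A1)] The functions $b_1$, $b_2$ and $b_0(\cdot,\delta_0)$ are bounded by $L$, and $b_0$ is $L$-Lipschitz in $\mu$. If $d\ge2$, then also $|b_0|\le L$.
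\item[(A2)] The function $f$ is differentiable in $z$, the gradient $\nabla f$ is $L$-Lipschitz in $z$, and
$$
|f(t,z,\mu)-f(t,z',\mu')|\le L\bigl(1+|z|+|z'|+M(\mu)+M(\mu')\bigr)\bigl(|z-z'|+\cW(\mu,\mu')\bigr).
$$
The same is true of $g$, with $x$ in place of $z$.
\item[(A3)] The function $f-\lambda|\alpha|^2$ is convex in $z=(x,\alpha)$, and $g$ is convex in $x$.
\item[(A4)] For $z=(x,\alpha)$,
$$
z\cdot\nabla f(t,z,\delta_x)\ge\lambda|\alpha|^2-L|z|,\qquad x\cdot\partial_xg(x,\delta_x)\ge-L|x|.
$$
\end{enumerate}
Then the MFG adjoint equations \eqref{fo:system}, \eqref{fo:mfg} have a solution.
\end{theorem}

In what follows, $C$ denotes a constant which may change from line to line. Unless stated otherwise, it depends only on $T$, $L$, $\lambda$, $\sigma$, $\EE|\xi|^2$ and the dimensions. In particular it does not depend on the flow. Assumption (A2) implies
\begin{equation}
\label{fo:growth}
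|\nabla f(t,z,\mu)|\le C\bigl(1+|z|+M(\mu)\bigr),\qquad|\partial_xg(x,\mu)|\le C\bigl(1+|x|+M(\mu)\bigr),
\end{equation}
and (A3) is used in the form
\begin{equation}
\label{fo:monotone}
\begin{split}
(z-z')\cdot\bigl[\nabla f(t,z,\mu)-\nabla f(t,z',\mu)\bigr]&\ge2\lambda|\alpha-\alpha'|^2,\\
(x-x')\cdot\bigl[\partial_xg(x,\mu)-\partial_xg(x',\mu)\bigr]&\ge0.
\end{split}
\end{equation}

Let us check that Theorem \ref{th:main} contains \cite[Theorem 6.2]{CDL}. There $d=k=1$, the functions $b_0,b_1,b_2$ are bounded, and $b_0$ is Lipschitz in $\mu$, which gives (A1). The costs have bounded second derivatives in $z$, and they are Lipschitz on balls of radius $R$ with a constant of linear growth in $R$, which gives (A2). The convexity assumption is (A3). The remaining hypotheses are that $\partial_\alpha f$ is bounded at $\alpha=0$, that $x\,\partial_xf(t,0,0,\delta_x)\ge0$, and that $x\,\partial_xg(0,\delta_x)\ge0$. They imply (A4), since \eqref{fo:monotone} with $z'=0$ reads
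\begin{align*}
z\cdot\nabla f(t,z,\delta_x)&\ge2\lambda|\alpha|^2+x\cdot\partial_xf(t,0,0,\delta_x)+\alpha\cdot\partial_\alpha f(t,0,0,\delta_x),\\
x\cdot\partial_xg(x,\delta_x)&\ge x\cdot\partial_xg(0,\delta_x).
\end{align*}

The multidimensional existence statement of \cite{CD} is covered as well. In that paper the two products are bounded below by $-L(1+|x|)$ instead of $0$, and this improves to $-C|x|$ by using \eqref{fo:growth} for $|x|\le1$. Finally, the models of Section \ref{se:LQ} with $d=1$ satisfy (A1)--(A3) with $2\lambda=\inf_tn_t$. The left-hand sides in (A4) are then $n_t\alpha^2+m_t(m_t+\bar m_t)x^2$ and $q(q+\bar q)x^2$, so (A4) holds under the conditions of Proposition \ref{pr:LQ}.

\subsection{Solvability of the Frozen Problem}

The gradients of the costs inherit some regularity in the measure from Landau's classical interpolation argument.

\begin{lemma}
\label{le:holder}
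For $\mu,\nu\in\cP_2$ and $r=1+|z|+M(\mu)+M(\nu)$,
$$
|\nabla f(t,z,\mu)-\nabla f(t,z,\nu)|\le9L\sqrt{r\,\cW(\mu,\nu)}.
$$
The same bound holds for $\partial_xg$, with $x$ in place of $z$.
\end{lemma}

\begin{proof}
Let $h=f(t,\cdot,\mu)-f(t,\cdot,\nu)$ and $\varepsilon=\sqrt{r\,\cW(\mu,\nu)}\le r$. We may assume $\varepsilon>0$. By (A2), $\nabla h$ is $2L$-Lipschitz, and $|h|\le4L\varepsilon^2$ on the closed ball of center $z$ and radius $\varepsilon$. Taylor's formula in the direction of $\nabla h(z)$ gives $\varepsilon|\nabla h(z)|\le8L\varepsilon^2+L\varepsilon^2$. The proof for $g$ is identical.
\end{proof}

\begin{lemma}
\label{le:frozen}
For each flow $\mu$, the map $D^\mu$ has a unique zero $\alpha^\mu\in\HH^k$. If $X^\mu$ is the corresponding state and $v^\mu_t=b(t,X^\mu_t,\alpha^\mu_t,\mu_t)$ is its drift, then $\mu\mapsto v^\mu\in\HH^d$ is continuous.
\end{lemma}

\begin{proof}
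Let $\Delta$ denote the difference between the quantities attached to two controls, for the same flow. Gronwall's lemma gives $\EE\sup_t|\Delta X_t|^2\le C\|\Delta\alpha\|^2$, so $D^\mu:\HH^k\to\HH^k$ is $C$-Lipschitz by (A2) and \eqref{fo:Y}. Apply \eqref{fo:duality} to both controls with $t=0$ and $(N,\beta,\gamma)=(\Delta X,\Delta\alpha,0)$, and subtract. By \eqref{fo:monotone},
\begin{equation}
\label{fo:strong}
\langle\Delta\alpha,\Delta D^\mu\rangle=\EE\biggl[\Delta X_T\cdot\Delta G+\int_0^T(\Delta X_s,\Delta\alpha_s)\cdot\Delta F_s\,ds\biggr]\ge2\lambda\|\Delta\alpha\|^2.
\end{equation}
Thus $\|\Delta\alpha-\varepsilon\Delta D^\mu\|^2\le(1-4\lambda\varepsilon+C^2\varepsilon^2)\|\Delta\alpha\|^2$, and $\alpha\mapsto\alpha-\varepsilon D^\mu(\alpha)$ is a contraction for small $\varepsilon>0$. Its fixed point is $\alpha^\mu$.

Now let $\nu\to\mu$. With the control held equal to $\alpha^\mu$, replacing $\mu$ by $\nu$ moves the state by at most $C\sup_t\cW(\mu_t,\nu_t)$. By (A2) and Lemma \ref{le:holder}, the resulting changes in $G$ and $F$ tend to $0$ in $L^2$. By \eqref{fo:Y}, $D^\nu(\alpha^\mu)\to D^\mu(\alpha^\mu)=0$. Inequality \eqref{fo:strong} for the flow $\nu$ then yields $2\lambda\|\alpha^\mu-\alpha^\nu\|\le\|D^\nu(\alpha^\mu)\|\to0$. Finally $v^\nu\to v^\mu$ by (A1) and Gronwall's lemma.
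\end{proof}

\subsection{Comparison with the Noise-Free Problem}

Keep the flow $\mu$, but replace $\xi$ and $\sigma$ by $0$ in \eqref{fo:system}. The contraction above then preserves deterministic controls, so its fixed point $a^\mu$ is deterministic. So are the associated state $x^\mu$ and adjoint process $y^\mu$. The following estimate is the core of the proof. We set
$$
\zeta=1+|\xi|+\sup_{0\le t\le T}|W_t|,
$$
which is square integrable.

\begin{lemma}
\label{le:comparison}
There is a constant $C_0$ such that, for every flow $\mu$,
$$
|v_t^\mu-\dot x_t^\mu|\le C_0\,\zeta\qquad dt\otimes d\PP\text{-almost everywhere}.
$$
\end{lemma}

\begin{proof}
We drop the superscript $\mu$. Now $\Delta$ denotes the difference between the noisy and the noise-free quantities, as in $\Delta X=X-x$ and $\Delta\alpha=\alpha-a$. Fix $t$ and introduce the almost surely finite random variables
$$
\rho=1+|\Delta X_t|,\qquad A=\biggl(\EE_t\int_t^T|\Delta\alpha_s|^2ds\biggr)^{1/2}.
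$$
The term $b_0$ cancels in the equation for $\Delta X$. Hence $\Delta X=N+U$ on $[t,T]$, where
$$
\dot N=b_1N+b_2\Delta\alpha,\quad N_t=0,\qquad\qquad dU_s=b_1(s)U_sds+\sigma dW_s,\quad U_t=\Delta X_t.
$$
Gronwall's lemma gives $\EE_t\sup_s|N_s|^2\le CA^2$ and $\EE_t\sup_s|U_s|^2\le C\rho^2$. Since the gradients of the costs are Lipschitz in $z$,
\begin{equation}
\label{fo:gradients}
\EE_t\biggl[|\Delta G|^2+\int_t^T|\Delta F_s|^2ds\biggr]\le C(\rho+A)^2.
\end{equation}
Apply \eqref{fo:duality} to both problems with this $N$, with $\beta=\Delta\alpha$ and with $\gamma=0$. Both right-hand sides vanish, which accounts for the equality in
\begin{align*}
2\lambda A^2&\le\EE_t\biggl[\Delta X_T\cdot\Delta G+\int_t^T(\Delta X_s,\Delta\alpha_s)\cdot\Delta F_s\,ds\biggr]\\
&=\EE_t\biggl[U_T\cdot\Delta G+\int_t^T(U_s,0)\cdot\Delta F_s\,ds\biggr]\le C\rho(\rho+A).
\end{align*}
The first inequality is \eqref{fo:monotone}, and the last one follows from \eqref{fo:gradients} by Cauchy--Schwarz. Therefore $A\le C\rho$. By \eqref{fo:Y} and \eqref{fo:gradients}, we get $|\Delta Y_t|\le C(1+|\Delta X_t|)$ almost surely, for every $t$.

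The two optimality conditions give $\partial_\alpha f(t,X_t,\alpha_t,\mu_t)-\partial_\alpha f(t,x_t,a_t,\mu_t)=-b_2(t)^\dagger\Delta Y_t$. Together with \eqref{fo:monotone} and (A2), this yields, almost everywhere,
$$
2\lambda|\Delta\alpha_t|\le|\partial_\alpha f(t,x_t,\alpha_t,\mu_t)-\partial_\alpha f(t,x_t,a_t,\mu_t)|\le L|\Delta X_t|+L|\Delta Y_t|.
$$
It follows that
$$
|v_t-\dot x_t|=|b_1(t)\Delta X_t+b_2(t)\Delta\alpha_t|\le C(1+|\Delta X_t|).
$$
Since $\Delta X_t=\xi+\int_0^t(v_s-\dot x_s)ds+\sigma W_t$, Gronwall's lemma applied path by path gives $\sup_t|\Delta X_t|\le C\zeta$, and the claim follows.
\end{proof}

\subsection{An A Priori Bound for the Noise-Free Path}

Assumption (A4) is needed only in the next lemma. Its proof is a nonlinear form of the computation \eqref{fo:LQenergy}.

\begin{lemma}
\label{le:apriori}
For every $\ell>0$ there is a constant $C_\ell$ with the following property. If a flow $\mu$ and a number $\theta\in(0,1]$ satisfy $\sup_t\cW(\mu_t,\delta_{\theta x^\mu_t})\le\ell$, then $\|\dot x^\mu\|\le C_\ell$.
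\end{lemma}

\begin{proof}
In this proof $C$ may depend on $\ell$, but not on $\theta$ or $\mu$. For any $z=(x,\alpha)$, use \eqref{fo:monotone} between $z$ and $\theta z$, and then (A4) at $\theta z$:
$$
z\cdot\nabla f(t,z,\delta_{\theta x})\ge2\lambda(1-\theta)|\alpha|^2+z\cdot\nabla f(t,\theta z,\delta_{\theta x})\ge\lambda(2-\theta)|\alpha|^2-L|z|.
$$
Likewise $x\cdot\partial_xg(x,\delta_{\theta x})\ge-L|x|$. We drop the superscript $\mu$, set $z_t=(x_t,a_t)$, and let $F$ and $G$ refer to the noise-free problem. Since $M(\mu_t)\le\ell+|x_t|$, Lemma \ref{le:holder} lets us pass from $\delta_{\theta x_t}$ to $\mu_t$ with a subquadratic error:
\begin{equation}
\label{fo:coercive}
z_t\cdot F_t\ge\lambda|a_t|^2-C(1+|z_t|)^{3/2},\qquad x_T\cdot G\ge-C(1+|x_T|)^{3/2}.
\end{equation}

Next, write $b_0(t,\mu_t)=\kappa_tx_t+c_t$ with $\kappa_t\in\RR$ and $|\kappa_t|+|c_t|\le C$. If $b_0$ is bounded by $L$, take $\kappa=0$. Otherwise $d=1$ and $|b_0(t,\mu_t)|\le C(1+|x_t|)$, and we take $\kappa_t=b_0(t,\mu_t)/x_t$ when $|x_t|\ge1$ and $\kappa_t=0$ when $|x_t|<1$. Put $S=1+\|a\|$. From $\dot x=b_1x+\kappa x+b_2a+c$ and $x_0=0$, and then from \eqref{fo:Y} and \eqref{fo:growth}, we get
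$$
\sup_t|x_t|+\|\dot x\|+\sup_t|y_t|\le CS.
$$
The weight $e_t=\exp(-\int_0^t\kappa_sds)$ lies between $1/C$ and $C$. Identity \eqref{fo:duality} at time $0$, with $(N,\beta,\gamma)=(ex,ea,ec)$, reads
$$
e_T\,x_T\cdot G+\int_0^Te_t\,z_t\cdot F_t\,dt=\int_0^Te_t\,c_t\cdot y_t\,dt\le CS.
$$
By \eqref{fo:coercive} and H\"older's inequality, $(S-1)^2=\|a\|^2\le CS^{3/2}$. Hence $S\le C$, and $\|\dot x\|\le C$.
\end{proof}

\subsection{Solvability of the Matching Problem}

We use two classical facts. The first is Schauder's theorem \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact range, has a fixed point. The second is that a subset of $\cP_2$ with uniformly integrable second moments is relatively compact \cite[Proposition 7.1.5]{AGS}.

\begin{proof}[Proof of Theorem \ref{th:main}]
We take the drift as the unknown. For $v\in\HH^d$, set
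$$
V_t=\xi+\int_0^tv_sds+\sigma W_t,\qquad\mu[v]_t=\cL(V_t),\qquad\Phi(v)=v^{\mu[v]}.
$$
If $v=\Phi(v)$, then $V=X^{\mu[v]}$, and the pair $(\mu[v],\alpha^{\mu[v]})$ solves \eqref{fo:mfg}. It is thus enough to find a fixed point of $\Phi$. We have
\begin{equation}
\label{fo:modulus}
\cW(\mu[v]_t,\mu[v]_s)\le C(1+\|v\|)|t-s|^{1/2},\qquad\cW(\mu[v]_t,\mu[v']_t)\le\sqrt T\,\|v-v'\|.
\end{equation}
So $\mu[v]$ is a flow, and $\Phi$ is continuous by Lemma \ref{le:frozen}. By Lemma \ref{le:comparison}, $\Phi$ takes its values in
$$
K=\bigl\{v\in\HH^d:\ |v_t-\EE v_t|\le C_0(\zeta+\EE\zeta)\quad dt\otimes d\PP\text{-a.e.}\bigr\},
$$
which is closed and convex and contains $0$. For $R>0$, let $K_R=\{v\in K:\|v\|\le R\}$.

\smallskip
\emph{Compactness.} For $v\in K_R$ we have $\sup_t|V_t|\le\sqrt T\,R+C\zeta$. The right-hand side is a fixed square integrable random variable, so all the measures $\mu[v]_t$ lie in one compact subset of $\cP_2$. By \eqref{fo:modulus} and the Arzel\`a--Ascoli theorem, the flows $\mu[v]$, $v\in K_R$, form a relatively compact set. By Lemma \ref{le:frozen}, $\Phi(K_R)$ is relatively compact in $\HH^d$.

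\smallskip
\emph{A priori bound.} Suppose that $v=\theta\Phi(v)$ with $\theta\in(0,1]$, and let $\mu=\mu[v]$. By Lemma \ref{le:comparison},
$$
|V_t-\theta x^\mu_t|=\biggl|\xi+\sigma W_t+\theta\int_0^t(v^\mu_s-\dot x^\mu_s)ds\biggr|\le C\zeta.
$$
So Lemma \ref{le:apriori} applies with $\ell=C(\EE\zeta^2)^{1/2}$. Using Lemma \ref{le:comparison} again, we find
$$
\|\Phi(v)\|\le R_0:=C_\ell+C_0(T\,\EE\zeta^2)^{1/2},
$$
and $R_0$ depends neither on $v$ nor on $\theta$.

\smallskip
\emph{Conclusion.} Let $\theta(v)=R_0/\max(R_0,\|\Phi(v)\|)\in(0,1]$. The map $v\mapsto\theta(v)\Phi(v)$ is continuous from $K_{R_0}$ into itself, with relatively compact range. It has a fixed point $v$ by Schauder's theorem. The a priori bound forces $\theta(v)=1$, so that $v=\Phi(v)$.
\end{proof}

\end{document}
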